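# A SHORT PROOF OF HARRIS RECURRENCE FOR METROPOLIS-WITHIN-GIBBS CHAINS

Claude

*Autonomous unpublished manuscript*

Roberts and Rosenthal proved that a $\phi$-irreducible Metropolis-within-Gibbs chain is Harris recurrent if, from every starting point, it almost surely moves in every coordinate direction. We give a short proof from the definitions, using one second-moment identity and the fact that the proposed values have a joint density. No convergence theorem, ergodic theorem, small set or recurrence decomposition is needed. We also give short proofs of their subchain, integrability and trans-dimensional criteria. An example shows that their "piecewise Harris" conclusion for reducible chains needs a correction, which we supply.

**1. Introduction.** Harris recurrence [7] entered the theory of Markov chain Monte Carlo through the work of Tierney [11] and of Chan and Geyer [2]. It guarantees that no starting point is exceptional. For full-dimensional Metropolis–Hastings algorithms it follows from $\phi$-irreducibility [11], but Roberts and Rosenthal [9] showed that this fails when coordinates are updated one at a time. Their main positive result ([9], Theorem 12) is that it suffices to assume in addition that every coordinate is eventually moved.

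The proof in [9] has two parts. The first computes a density for a product of kernels of accepted moves. The second shows that an irreducible chain which leaves every null set is Harris recurrent. It passes through the total variation convergence theorem, its extension to periodic chains, and a decomposition theorem for recurrent chains ([8], Theorem 9.0.1). We replace the first part by an observation about the list of all proposals, accepted or not, and the second by a one-line identity.

Our plan, to show that a function vanishes almost everywhere and then remove the null set by absolute continuity, is that of Tierney [11]; see also [4], Appendix A. Those arguments work with harmonic functions and draw on the general theory of recurrent chains. Asmussen and Glynn [1] avoid that theory by using the ergodic theorem, for chains with a transition density. Forré [5] gives a self-contained proof of total variation convergence when the law of the chain becomes asymptotically equivalent to the target, and verifies this for random-scan Gibbs samplers with a positive density on a product space. Here only $\phi$-irreducibility is available, and the chain may be periodic and need not have a transition density.

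Section 2 treats general chains and Section 3 proves the main result, Theorem 4. Its whole proof consists of Lemma 2, Corollary 3 and the two paragraphs after its statement. The remaining sections are not needed for it. Section 4 considers subchains, where a downward induction on dimension gives the integrability criterion of [9] directly, and Section 5 considers trans-dimensional chains.

**2. Markov chains and Harris recurrence.** Let $\{X_n\}$ be a Markov chain on $\mathcal X$ with kernel $P$ and stationary probability distribution $\pi$. All sets and functions are measurable. We write $\mathbf P_x$ and $\mathbf P_\pi$ for the laws of the chain started from $x$ and from $\pi$, and put $\pi(u)=\int u\,d\pi$ and $\tau_A=\inf\{n\ge1:X_n\in A\}$. The chain is *$\phi$-irreducible* if there is a nonzero $\sigma$-finite measure $\psi$ such that $\mathbf P_x[\tau_A<\infty]>0$ for every $x$ whenever $\psi(A)>0$.

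DEFINITION 1. A $\phi$-irreducible chain with stationary distribution $\pi$ is *Harris recurrent* if $\mathbf P_x[\tau_A<\infty]=1$ for every $x\in\mathcal X$ whenever $\pi(A)>0$.

We study the probability of avoiding $A$,

$$u_A(x)=\mathbf P_x[X_n\notin A\text{ for all }n\ge0].$$

By the Markov property,

$$u_A=\mathbf 1_{A^C}\,Pu_A.\tag{1}$$

LEMMA 2. *If the chain is $\phi$-irreducible and $\pi(A)>0$, then $u_A=0$ $\pi$-almost everywhere.*

PROOF. Write $u=u_A$. By (1), $u\,Pu=u^2$. Stationarity therefore gives, for every $n$,

$$\mathbf E_\pi\big[(u(X_{n+1})-u(X_n))^2\big]=2\pi(u^2)-2\pi(u\,Pu)=0.\tag{2}$$

So for $\pi$-almost every $x$, the chain started at $x$ almost surely never enters $\{u\ne u(x)\}$, and this set is then $\psi$-null. Since $\psi$ is nonzero, the value $u(x)$ is the same for all such $x$. Some such $x$ lies in $A$, where $u=0$. □

The computation (2) is the familiar one showing that bounded harmonic functions are constant along a stationary chain (cf. [3], Chapter 5).

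Call $u:\mathcal X\to[0,1]$ *subharmonic* if $u\le Pu$, and consider the following condition.

**(M)** *Every subharmonic function that vanishes $\pi$-almost everywhere vanishes everywhere.*

COROLLARY 3. *A $\phi$-irreducible chain satisfying* (M) *is Harris recurrent.*

PROOF. Let $\pi(A)>0$. By (1), $u_A$ is subharmonic, so Lemma 2 and (M) give $u_A\equiv0$. Hence $\mathbf P_x[\tau_A=\infty]=Pu_A(x)=0$ for every $x$. □

**3. Metropolis-within-Gibbs algorithms.** Let $\mathcal X\subseteq\mathbf R^d$ be open, and let $\pi$ have Lebesgue density proportional to an integrable function $f:\mathcal X\to(0,\infty)$. Thus $\pi$-null sets are Lebesgue-null. For each $i\in\{1,\dots,d\}$, let $q_i(x,z)$ be jointly measurable and a probability density in $z\in\mathbf R$. Write $x^{i,z}$ for $x$ with its $i$th coordinate replaced by $z$.

An *update in direction $i$* from the state $x$ draws $z$ from $q_i(x,\cdot)$ and accepts the move to $x^{i,z}$ with probability

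$$\alpha_i(x,z)=\min\left[1,\frac{f(x^{i,z})\,q_i(x^{i,z},x_i)}{f(x)\,q_i(x,z)}\right].$$

Otherwise the state remains $x$. We take $\alpha_i(x,z)=0$ if $x^{i,z}\notin\mathcal X$ or $q_i(x,z)=0$.

Each iteration of the chain consists of one or finitely many updates, with each direction chosen before its proposal is drawn. In the *random scan*, an iteration is one update in a uniformly chosen direction. In the *deterministic scan*, it is a sweep through the directions $1,\dots,d$. Any other scheme is allowed, provided that the states $X_n$ at the ends of the iterations form a time-homogeneous Markov chain with stationary distribution $\pi$.

THEOREM 4 ([9], Theorem 12). *Suppose that, from every starting point, a Metropolis-within-Gibbs chain almost surely accepts at least one move in each coordinate direction. Then* (M) *holds. In particular, if the chain is $\phi$-irreducible, then it is Harris recurrent.*

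PROOF. Let $u$ be subharmonic with $N=\{u>0\}$ null, and start the chain at any $x$. Let $Z_k\in\mathbf R$ be the value proposed at the $k$th update, whether or not it is accepted. Each $Z_k$ has a conditional density given the past, so $(Z_1,\dots,Z_k)$ has a density for every $k$. Hence so does each vector $(Z_{k_1},\dots,Z_{k_d})$ with distinct indices. There are countably many such vectors, so almost surely none of them lies in $N$.

Let $T$ be the first iteration by the end of which a move has been accepted in every direction. If $n\ge T$, then $X_n$ is one of these vectors, because its $i$th coordinate is the last value accepted in direction $i$. Therefore

$$u(x)\le P^nu(x)\le\mathbf P_x[X_n\in N]\le\mathbf P_x[T>n]\longrightarrow0.$$

This proves (M), and Corollary 3 gives the last assertion. □

The Gibbs sampler accepts every proposal, so we recover the following.

COROLLARY 5 ([11]). *Under either the random or the deterministic scan, a $\phi$-irreducible Gibbs sampler is Harris recurrent.*

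**4. Subchains of Metropolis-within-Gibbs algorithms.** We now specialize to the random scan, so that $P=d^{-1}\sum_iP_i$, where

$$P_iu(x)=\int u(x^{i,z})\,\alpha_i(x,z)\,q_i(x,z)\,dz+(1-a_i(x))\,u(x)\tag{3}$$

and $a_i(x)=\int\alpha_i(x,z)q_i(x,z)\,dz$ is the acceptance probability. As in [9], we assume that each proposal falls in $\mathcal X$ with positive probability, and that $q_i(x,z)>0$ if and only if $q_i(x^{i,z},x_i)>0$, whenever $x,x^{i,z}\in\mathcal X$. It follows that $a_i>0$ everywhere.

For $x\in\mathcal X$ and $I\subseteq\{1,\dots,d\}$, define the *coordinate plane*

$$H(x,I)=\{y\in\mathcal X:y_j=x_j\text{ for all }j\notin I\}.$$

A plane $H=H(x,I)$ carries $|I|$-dimensional Lebesgue measure $\lambda_H$, which is a point mass if $I=\varnothing$. For $I\neq\varnothing$, the *subchain* on $H$ has kernel $|I|^{-1}\sum_{i\in I}P_i$.

A set is *absorbing* if, from each of its points, the chain almost surely stays in it. A chain is *piecewise Harris* if its state space has a partition into absorbing sets on each of which it is Harris recurrent. Here a piece need not have a stationary distribution. We require only that it carry a nonzero measure such that every set of positive measure is hit almost surely from every point of the piece.

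THEOREM 6 (cf. [9], Theorem 16). *Suppose that every $(d-1)$-dimensional subchain is piecewise Harris. Then* (M) *holds. In particular, if the full chain is $\phi$-irreducible, then it is Harris recurrent.*

PROOF. Let $v(x)$ be the probability, starting from $x$, that no move in direction $j$ is ever accepted. By Theorem 4, it suffices to show that $v\equiv0$ for each $j$. Conditioning on the first update gives

$$(d-1+a_j)\,v=\sum_{i\ne j}P_iv.$$

If $d=1$, then $v\equiv0$ at once. Otherwise, put $\rho=(d-1)/(d-1+a_j)<1$, and let $\{Y_n\}$ be the subchain from $x$ in the directions other than $j$. Iterating the identity gives

$$v(x)\le\mathbf E_x[\rho(Y_0)\cdots\rho(Y_n)].$$

For some $\varepsilon>0$, the set $\{\rho\le1-\varepsilon\}$ has positive measure in the piece containing $x$. It is hit almost surely from every point of that piece, and hence infinitely often. So the product tends to $0$ almost surely, and $v(x)=0$. □

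In [9], the next criterion is deduced from the two preceding theorems by establishing recurrence of subchains of increasing dimension. A version with irreducible subchains is due to Chan and Geyer [2]. If the induction is run downward instead, neither theorem is needed, and no subchain has to be shown recurrent.

THEOREM 7 (cf. [9], Corollaries 18 and 19). *Suppose that $\int_Hf\,d\lambda_H<\infty$ for every coordinate plane $H$. Then* (M) *holds. In particular, if the full chain is $\phi$-irreducible, then it is Harris recurrent.*

PROOF. Let $u$ be subharmonic and zero almost everywhere. We show by downward induction on $|I|$ that $u=0$ $\lambda_H$-almost everywhere on every plane $H=H(x,I)$. The case $|I|=d$ is the hypothesis, and the case $|I|=0$ is the conclusion.

Let $|I|<d$, and let $\mu$ be the finite measure $f\,d\lambda_H$. For $i\in I$, detailed balance along the lines in direction $i$ gives $\mu(P_iu)=\mu(u)$. For $j\notin I$, the function $u$ vanishes almost everywhere on $H(x,I\cup\{j\})$ by induction. By Fubini's theorem, the integral in (3) for $P_j$ then vanishes $\mu$-almost everywhere, so $\mu(P_ju)=\mu(u)-\mu(a_ju)$. Hence

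$$\mu(u)\le\mu(Pu)=\mu(u)-\frac1d\sum_{j\notin I}\mu(a_ju).$$

Since $a_j>0$ and $f>0$, this forces $u=0$ $\lambda_H$-almost everywhere. □

REMARK. The proof works for any finite measure $\mu$ that is equivalent to $\lambda_H$ and stationary for the subchain. It thus also covers Corollary 17 of [9], when the stationary distributions there are understood to be equivalent to Lebesgue measure on their planes.

Theorem 16 and Corollaries 17 and 18 of [9] also assert that the full chain is piecewise Harris when it is not $\phi$-irreducible. That assertion is false as stated.

EXAMPLE 8. Let $\mathcal X=(-1,1)^2$ and $f\equiv1$, and put $L=(-1,0)$ and $R=[0,1)$. Let $q_2(x,\cdot)$ be uniform on $(-1,1)$. Let $q_1(x,\cdot)$ be uniform on $(-1,1)$ if $x_2=0$, and otherwise uniform on whichever of $L$ and $R$ contains $x_1$. The proposals are symmetric and always accepted. Each one-dimensional subchain performs independent sampling on each of one or two absorbing intervals. So the hypotheses of Theorems 6 and 7 both hold.

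The disjoint sets $\{x_1\in L,\ x_2\ne0\}$ and $\{x_1\in R,\ x_2\ne0\}$ are absorbing for the full chain, and each is reached from the origin with positive probability. Any absorbing set containing the origin meets both, so the chain restricted to it is not $\phi$-irreducible. Hence the full chain is not piecewise Harris.

The assertion becomes true after removing a null set which the chain almost surely leaves. This is a form of the classical ergodic decomposition, and it applies under the hypotheses of any of Theorems 4, 6 and 7.

PROPOSITION 9. *Suppose that a chain on $\mathcal X\subseteq\mathbf R^d$ with stationary distribution $\pi$ satisfies* (M). *Then there are countably many disjoint absorbing sets on each of which it is Harris recurrent. Their union has $\pi$-measure $1$ and is entered almost surely from every starting point.*

PROOF. Call $B$ *invariant* if $\mathbf 1_B(X_1)=\mathbf 1_B(X_0)$ $\mathbf P_\pi$-almost surely. Since $L^1(\pi)$ is separable, there is a sequence $B_1,B_2,\dots$ that is dense among the invariant sets for the distance $\pi(B\triangle B')$. Put $g=(\mathbf 1_{B_1},\mathbf 1_{B_2},\dots)$ and, for $t\in\{0,1\}^{\mathbf N}$,

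$$C_t=\{x:\mathbf P_x[g(X_n)=t\text{ for all }n\ge0]=1\}.$$

These sets are disjoint and absorbing, and $\pi$-almost every $x$ lies in $C_{g(x)}$. Each $\mathbf 1_{C_t}$ is subharmonic, so by (M) each nonempty $C_t$ has positive measure. Thus only countably many are nonempty. Their union $C$ has measure $1$, so $u_C\equiv0$ by (M).

Each $B_k$ either contains or misses $C_t$. By approximation, the same holds for every invariant set, up to a null set. Let $A\subseteq C_t$ with $\pi(A)>0$. Identity (2), which did not use irreducibility, shows that $\{u_A=0\}$ is invariant. This set contains $A$, and hence almost all of $C_t$. Applying (M) to the subharmonic function $\mathbf 1_{C_t}u_A$ gives $u_A=0$ on $C_t$. So $\mathbf P_x[\tau_A=\infty]=Pu_A(x)=0$ for all $x\in C_t$. □

**5. Trans-dimensional MCMC algorithms.** Finally, let $\mathcal X=\bigcup_m(\{m\}\times\mathcal X_m)$ be a countable union of models, with $\mathcal X_m\subseteq\mathbf R^{d_m}$ open, and let $\pi$ have a positive Lebesgue density on each model. Each iteration proposes either a within-model move or a between-model move [6], and $\pi$ is stationary. We consider the two classes of [9].

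In a *full-dimensional* algorithm, the within-model proposals have densities on $\mathbf R^{d_m}$, and the between-model moves are arbitrary.

In a *coordinate-preserving* algorithm, the within-model moves are single-coordinate updates as in Section 3. A proposal from model $m$ to model $m'$ first appends fresh Uniform$[0,1]$ coordinates if $d_{m'}>d_m$. It then applies to the $\ell$th coordinate, for each $\ell\le d_{m'}$, a fixed bijection $h^{(\ell)}_{mm'}$ of $\mathbf R$ which is differentiable and has a differentiable inverse. Any remaining coordinates are discarded.

THEOREM 10 ([9], Theorems 20 and 21). *A $\phi$-irreducible trans-dimensional chain is Harris recurrent in each of the following cases.*

(i) *It is full-dimensional and, from every state, it almost surely accepts some within-model move.*

(ii) *It is coordinate-preserving and, from every state $(m,x)$, it almost surely accepts a within-model move in each of the directions $1,\dots,d_m$.*

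PROOF. We verify (M) and apply Corollary 3. Let $u$ be subharmonic with $N=\{u>0\}$ null, and start the chain at $(m,x)$. Let $T<\infty$ be the first time by which the moves specified in (i) or (ii) have been accepted. It suffices to show that $X_T\notin N$ almost surely. Indeed, $u(X_n)$ is a bounded submartingale, so optional stopping then gives $u(m,x)\le\mathbf E[u(X_T)]=0$.

In case (i), $X_T$ is a within-model proposal, and almost surely no such proposal lies in $N$.

In case (ii), let $Z_1,Z_2,\dots$ list the within-model proposed values and the appended uniform variables in the order drawn. As before, each finite initial segment has a density. The state $X_T$ has the form

$$\big(m',\,g_1(Z_{k_1}),\dots,g_r(Z_{k_r})\big),\qquad r=d_{m'},$$

where the indices are distinct and each $g_\ell$ is a finite, possibly empty, composition of the given bijections. There are countably many such expressions. Each lies in $N$ with probability $0$, because $g_1\times\cdots\times g_r$ has a differentiable inverse, and differentiable maps of $\mathbf R^r$ into itself send null sets to null sets ([10], Lemma 7.25). □
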